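\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\renewcommand{\O}{{\mathscr O}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\uo}{^{(1)}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\cc}{{\mathfrak c}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

\title{Precomplete extensions of clones}
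\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beiglb\"ock, Goldstern, Heindorf and Pinsker proved that on a countable set
every ideal clone lies below a precomplete clone, and that all precomplete
clones above it are ideal clones. Using ideal clones, we show that on a set of
singular strong limit cardinality \emph{every} proper clone lies below a
precomplete one. On every set of regular cardinality, countable sets included,
we construct in ZFC a proper clone which does not. For sets of size
$\aleph_\omega$ the question is independent of ZFC. We also show that on every
uncountable set some ideal clone lies below no precomplete ideal clone, and
that on a countable set some ideal clone has no upper cover.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Clones}
Throughout, $X$ is a set of infinite cardinality $\kappa$. We write $\O^{(n)}$
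for the set of $n$-ary operations on $X$, and $\O$ for the union of these sets
over $n\geq 1$. A \emph{clone} is a composition-closed subset of $\O$ containing
the projections, and it is \emph{proper} iff it differs from $\O$. The clones
form a lattice $\Cl(X)$, whose dual atoms are called \emph{precomplete}. This
lattice is \emph{dually atomic} iff every proper clone is contained in a
precomplete one. In that case a set of operations generates $\O$ iff no
precomplete clone contains it. See \cite{GP08} for background.

\subsection{Ideal clones}
An ideal $I$ of subsets of $X$ induces the clone $\C_I$ of operations which send
powers of sets in $I$ to sets in $I$. These \emph{ideal clones} were studied in
\cite{GS02,CH01,BGHP}, and later in \cite{GPcover,GPS}. Answering a question
of {\sc Cz\'edli} and {\sc Heindorf} \cite{CH01}, the authors of
\cite[Section~2]{BGHP} proved the following for countable $X$.
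\begin{enumerate}
\item[(I)] Each ideal clone has a precomplete extension.
\item[(II)] Each precomplete extension of an ideal clone is an ideal clone.
\end{enumerate}
They noted that their proofs work for uncountable $X$ if the ideal contains all
sets of size less than $\kappa$ and some set of size $\kappa$. We ask what
happens when the hypotheses on the ideal are dropped, and when the ideal clone
in (I) is replaced by an arbitrary proper clone.

\subsection{Arbitrary clones}
Statement (I) for all proper clones is dual atomicity. {\sc Gavrilov}
\cite{Gav59} asked whether it holds for countable $X$, and the question for all
infinite $X$ is Problem~P8 of \cite{PK79}. {\sc Goldstern} and {\sc Shelah}
\cite{GS05,GS16} gave a negative answer for regular $\kappa$ with
$2^\kappa=\kappa^+$. Two problems remained, both posed in
\cite[Section~3.2]{GP08}: does ZFC prove that dual atomicity fails on some set,
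and what happens at singular cardinals? To our knowledge, dual atomicity was not
known to hold on any infinite set, even consistently.

\subsubsection{Singular strong limit cardinals}
We prove that \emph{if $\kappa$ is a singular strong limit cardinal, such as
$\beth_\omega$, then every proper clone has a precomplete extension}
(Theorem~\ref{thm:singular}). So on these sets (I) needs no hypothesis on the
clone. There is a counterpart of (II) as well: every precomplete clone
containing five particular operations is an ideal clone.

\subsubsection{Regular cardinals}
In contrast, we prove in ZFC that \emph{if $\kappa$ is regular, in particular if
$X$ is countable, then some proper clone has no precomplete extension}
(Theorem~\ref{thm:regular}). This removes the cardinal arithmetic from the
theorems of \cite{GS05,GS16}, although we do not obtain their description of the
interval above the clone. Under GCH the two results cover all infinite sets:
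$\Cl(X)$ is dually atomic iff $\kappa$ is singular.

\subsubsection{Other singular cardinals}
The strong limit hypothesis cannot be omitted. Under Martin's Axiom, dual
atomicity fails whenever $\kappa<2^{\aleph_0}$ (Theorem~\ref{thm:MA}). It is
therefore independent of ZFC for $\kappa=\aleph_\omega$.

\subsection{Arbitrary ideals}
The proof of (I) and (II) only needs the ideal to contain a set of size $\kappa$
(Proposition~\ref{prop:large}). Without this assumption (II) fails on every
uncountable set: \emph{some ideal clone has precomplete extensions, but none of
them is an ideal clone} (Theorem~\ref{thm:uncountable}). Thus (II) holds iff $X$
is countable.

\subsection{Covers}
{\sc Cz\'edli} and {\sc Heindorf} also asked whether, on a countable set, every
ideal clone which is not precomplete is covered by an ideal clone. The question
is repeated as the last problem of \cite{BGHP} and is recorded as unsolved in
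\cite{GPcover}, where a cover is found for one particular ideal. We give an ideal
clone with no upper cover at all (Theorem~\ref{thm:cover}).

\subsection{Overview}
Section~\ref{sec:basic} collects the basic tools. Dual atomicity is the subject
of Sections~\ref{sec:singular}, \ref{sec:regular} and~\ref{sec:MA}. The two
examples of ideal clones follow in Sections~\ref{sec:uncountable}
and~\ref{sec:covers}, and Section~\ref{sec:problems} states what we leave open.

\subsection{Definitions and notation}
An \emph{ideal} is a nonempty family of subsets of $X$ closed under subsets and
finite unions.

\begin{defn}
For an ideal $I$, let
\[
\C_I:=\bigcup_{n\geq1}\{f\in\O^{(n)}: f[A^n]\in I\text{ for all }A\in I\}.
\]
An \emph{ideal clone} is a proper clone of this form.
\end{defn}

We do not require $\bigcup I=X$. So for $\emptyset\neq Y\subsetneq X$, the clone
$\Pol(Y)$ of all $f$ with $f[Y^n]\subseteq Y$ is an ideal clone. The clone
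generated by $\C\cup F$ is denoted by $\C(F)$, or by $\C(f)$ if $F=\{f\}$. We fix
an injective binary operation $\pi$, and let $s$ be the \emph{switching
operation}: $s(x,y,u,v)$ is $x$ if $u=v$, and $y$ otherwise. Every $\C_I$
contains $s$ and all operations whose range belongs to $I$. For the set theory
we use, see \cite{Jec03}.

\section{Ideals containing a large set}\label{sec:basic}

We need four standard facts.
\begin{enumerate}
\item[(F1)] If $\C$ is proper and $\C(F)=\O$ for a finite set $F$, then $\C$ has
a precomplete extension. (By {\sc Zorn}'s Lemma, take a maximal clone above $\C$
which does not include $F$.)
\item[(F2)] $\O\uo\cup\{\pi\}$ generates $\O$ \cite{Sie45}.
\item[(F3)] $\Pol(Y)$ is precomplete for $\emptyset\neq Y\subsetneq X$; see e.g.\
\cite[Section~0]{BGHP}.
\item[(F4)] Let $\id\in G\subseteq\O\uo$, and let $G$ be \emph{closed under}
$F\subseteq\O$, that is, $f(h_1,\dots,h_n)\in G$ for all $f\in F$ and
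$h_1,\dots,h_n\in G$. Then $G$ contains every unary operation generated by $F$.
\end{enumerate}

The two arguments in this section are taken from \cite[Section~2]{BGHP}. We
record them with the hypotheses they actually use.

\begin{lem}\label{lem:ideal}
Let $\D$ be a clone containing $s$, and let $A\subseteq X$ be infinite. Then
\[
I(\D,A):=\{B: B\subseteq f[A^n]\text{ for some $n$ and some $n$-ary }f\in\D\}
\]
is an ideal containing $A$, and $\D\subseteq\C_{I(\D,A)}$.
\end{lem}

\begin{proof}
The set $f[A^n]\cup g[A^m]$ is the image of $A^{n+m+2}$ under
$s(f(\bar x),g(\bar y),u,v)$. For $k$-ary $h\in\D$, the set $h[f[A^n]^k]$ is the
image of $A^{nk}$ under $h(f(\bar x_1),\dots,f(\bar x_k))$.
\end{proof}

\begin{prop}\label{prop:large}
If $\C_I$ is proper and $I$ contains a set $A$ of size $\kappa$, then
\textup{(I)} and \textup{(II)} hold for $\C_I$.
\end{prop}

\begin{proof}
If $f[A^n]=X$, then every operation has the form $f(g_1,\dots,g_n)$ with the
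$g_i$ taking values in $A$, so $\C_I(f)=\O$. Such an $f$ exists, and (F1) gives
(I). Let $\M\supseteq\C_I$ be precomplete. It contains no such $f$, so the ideal
$J:=I(\M,A)$ contains $A$ but not $X$. Hence $\M\subseteq\C_J\neq\O$, and
$\M=\C_J$.
\end{proof}

\section{Base sets of singular strong limit cardinality}\label{sec:singular}

\begin{thm}\label{thm:singular}
Let $\kappa$ be singular, with $2^\nu<\kappa$ for all $\nu<\kappa$. Then every
proper clone on $X$ is contained in a precomplete clone. Moreover, there is a
set $H$ of five operations such that every precomplete clone containing $H$ is
an ideal clone.
\end{thm}

Identify $X$ with $\kappa$, and let $\theta:=\cf\kappa$, so that
$\theta\subseteq X$. Fix an increasing sequence of cardinals
$(\kappa_i)_{i<\theta}$ with supremum $\kappa$ and $\kappa_0=\theta$. Define a
unary operation $\rho$ by
\[
\rho(x):=\min\{i<\theta: x<\kappa_i\}.
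\]
Let $P$ be the set of partial functions $\varphi$ such that
$\varphi\subseteq\kappa_i\times\kappa_i$ for some $i<\theta$. Since $\kappa$ is
a strong limit, there is an injection $c:P\to X$. Choose a binary operation $u$
with
\[
u(c(\varphi),x)=\varphi(x)\qquad\text{for all }\varphi\in P,\ x\in\dom\varphi .
\]
Let $H$ consist of $u$, $\rho$, $s$, $\pi$ and the unary constant operation with
value $0$.

Call a clone \emph{rich} iff it contains $H$ and all constant operations. Say
that a clone \emph{realizes} a partial function iff one of its unary operations
extends that function. A rich clone realizes every member of $P$, and in
particular every function $\theta\to\theta$.

\begin{lem}\label{lem:sequences}
A rich clone $\D$ which realizes every function $\theta\to X$ equals~$\O$.
\end{lem}

\begin{proof}
Let $g\in\O\uo$, and suppose that $\D$ contains an operation $\ell:X\to\theta$
with $\ell\geq\max(\rho,\rho\circ g)$ pointwise. Put
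$y(i):=c(g\cap(\kappa_i\times\kappa_i))$ for $i<\theta$. Then
\[
g(x)=u(y(\ell(x)),x)\qquad\text{for all }x\in X,
\]
so $g\in\D$.

If $g$ takes its values in $\theta$, then $\rho\circ g=0$ and we can use
$\ell=\rho$. So $\D$ contains all operations $X\to\theta$. For arbitrary $g$ we
can therefore use $\ell=\max(\rho,\rho\circ g)$. Thus $\O\uo\subseteq\D$, and
(F2) applies.
\end{proof}

In the next proof we replace a sequence by the set of its initial segments, as
in {\sc Sierpi\'nski}'s construction of almost disjoint families. In the
terminology of \cite{BGHP}, this shows for $\theta=\omega$ that our ideal is not
dense, and the last step follows the treatment of non-dense ideals given there.

\begin{lem}\label{lem:rich}
Let $\D$ be a rich proper clone and $I:=I(\D,\theta)$. Then
$\D\subseteq\C_I\neq\O$, and $\C_I(f)=\O$ for some unary $f$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:ideal} gives $\D\subseteq\C_I$ and $\theta\in I$. A function
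$\theta\to X$ with range in $I$ can be written as $g(\varphi_1,\dots,\varphi_n)$
with $g\in\D$ and $\varphi_1,\dots,\varphi_n:\theta\to\theta$, so $\D$ realizes
it. By Lemma~\ref{lem:sequences}, there is $y:\theta\to X$ with $\ran y\notin I$.
No operation extending $y$ belongs to $\C_I$, so $\C_I$ is proper.

Every set of size less than $\theta$ is bounded in $\kappa$. If nonempty, it is
thus the image of $\theta$ under a member of $P$. So all such sets belong to
$I$. Boundedness also gives $y\rest i\in P$ for each $i<\theta$, and we can
define an injection $\bar y:\theta\to X$ by
\[
\bar y(i):=c(y\rest i).
\]
Let $Y$ be its range. We claim that $|B\cap Y|<\theta$ for all $B\in I$.
Otherwise, for each $j<\theta$ there would be $i>j$ with $\bar y(i)\in B$. As
$y(j)=u(\bar y(i),j)$, this would give
$\ran y\subseteq u[(B\cup\theta)^2]\in I$, a contradiction.

Consequently, a unary operation $h$ which is constant outside $Y$ maps each
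member of $I$ to a set of size less than $\theta$, and so belongs to $\C_I$.
Every function $\theta\to X$ has the form $h\circ\bar y$ for such an $h$. If
$f\in\O\uo$ extends $\bar y$, then the rich clone $\C_I(f)$ realizes all these
functions. By Lemma~\ref{lem:sequences} it equals $\O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Let $\D$ be a proper clone containing $H$. The set $Z$ of values of the constant
operations in $\D$ is nonempty, and $\D\subseteq\Pol(Z)$. If $Z\neq X$, then
$\Pol(Z)$ is a precomplete ideal clone by (F3). If $Z=X$, then $\D$ is rich, and
we apply Lemma~\ref{lem:rich} and (F1). In both cases $\D$ is contained in an
ideal clone which has a precomplete extension. In particular, if $\D$ is
precomplete, then it is an ideal clone.

Now let $\C$ be any proper clone. If $\C(H)=\O$, use (F1). Otherwise apply the
preceding paragraph to $\D:=\C(H)$.
\end{proof}

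\section{Base sets of regular cardinality}\label{sec:regular}

\begin{thm}\label{thm:regular}
Let $\kappa\geq\aleph_0$ be regular. Then some proper clone on $X$ is not
contained in any precomplete clone.
\end{thm}

We follow \cite{GS05,GS16} in working above the clone of operations bounded by
the maximum of their arguments, and in controlling growth by a filter (here, by
its dual ideal). Their creature constructions are replaced by
Lemmas~\ref{lem:nongenerator} and~\ref{lem:thin}. The second of these is modelled
on the theorem of {\sc Laflamme} and {\sc Zhu} \cite{LZ98} that, in ZFC, there is
an ultrafilter on $\omega$ with no Q-point below it in the
{\sc Rudin--Blass} order.

Identify $X$ with $\kappa$. Intervals are intervals of ordinals, operations are
compared pointwise, and $f^k$ is the $k$-th iterate of $f$. For $T\subseteq X$
put
\[
\E_T:=\bigcap_{a\in X\setminus T}\Pol([0,a]).
\]
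These clones increase with $T$, and $\E_\emptyset$ consists of the operations
$h$ with $h(\bar x)\leq\max\bar x$. As observed in \cite{GS05,GS16}, a clone
$\D\supseteq\E_\emptyset$ is closed downwards:
\begin{equation}\label{eq:down}
\text{if } d_1,\dots,d_k\in\D \text{ and }
h(\bar x)\leq\max(\bar x,d_1(\bar x),\dots,d_k(\bar x))
\text{ for all }\bar x,\text{ then } h\in\D .
\end{equation}
Indeed, $h$ is obtained by substituting the $d_i$ for the $y_i$ in the operation
$\min(h(\bar x),\max(\bar x,\bar y))$, which lies in $\E_\emptyset$.

A \emph{growth function} is a nondecreasing $f\in\O\uo$ with $f(x)>x$ for all
$x$. By regularity, for each $h\in\O$ there is a growth function $f$ with
$h(\bar x)\leq f(\max\bar x)$ for all $\bar x$. A family of growth functions is
\emph{dominating} iff every unary operation lies below one of its members. Let
$\dd$ be the least size of a dominating family. Diagonalization shows that
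$\dd>\kappa$.

Given a growth function $g$, let $\gamma_0:=0$ and
$\gamma_{\xi+1}:=g(\gamma_\xi)$, and take suprema at limits. The intervals
$[\gamma_\xi,\gamma_{\xi+1})$, $\xi<\kappa$, partition $X$. We call them the
\emph{$g$-blocks}.

\begin{defn}
Let $f,g$ be growth functions. A set is \emph{$(f,g)$-thin} iff it has the form
$\bigcup_{x\in R}[x,f^3(x))$, where $R$ has at most one point in each $g$-block.
\end{defn}

\begin{lem}\label{lem:nongenerator}
Let $f,g$ be growth functions, and let $\D$ be a clone which contains $\E_T$ for
every $(f,g)$-thin set $T$. If $\D(f)=\O$, then $f\in\D$.
\end{lem}

\begin{proof}
The empty set is thin, so \eqref{eq:down} applies to $\D$. Let $p(x)$ be the
least element of the $g$-block of $x$; thus $p(x)\leq x<g(p(x))$. For
$h\in\O\uo$ define
\[
h^*(x):=\min\bigl(h(p(x)),f(x)\bigr),
\]
and let $G:=\{h\in\O\uo:h^*\in\D\}$. By \eqref{eq:down}, $\id\in G$.

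The set $G$ is closed under $\D$. To see this, let $h=d(h_1,\dots,h_n)$ with
$d\in\D$ and $h_i\in G$. For each $x$, either some $h_i^*(x)$ equals $f(x)$, or
$h_i^*(x)=h_i(p(x))$ for all $i$. Hence
\[
h^*\leq\max\bigl(h_1^*,\dots,h_n^*,d(h_1^*,\dots,h_n^*)\bigr),
\]
and $h\in G$ by \eqref{eq:down}.

Next we show that $G$ is closed under $f$. Given $h\in G$, put
\[
S:=\{x\in X: h(p(x))<f(x)\text{ and }x<f(h(p(x)))\},
\]
and let $f_S$ agree with $f$ on $S$ and with the identity elsewhere. If
$x\notin S$, then $h^*(x)=f(x)$ or $f(h(p(x)))\leq x$. Therefore
\[
(f\circ h)^*\leq\max(\id,h^*,f_S),
\]
and it suffices to prove $f_S\in\D$. Let $R$ consist of the least element of $S$
in each $g$-block which meets $S$, and let $T$ be the thin set determined by
$R$. If $x\in S$, and $x_0\in R$ lies in the same block, then
\[
x_0\leq x<f(h(p(x)))=f(h(p(x_0)))\leq f^2(x_0).
\]
So $[x,f(x))\subseteq[x_0,f^3(x_0))\subseteq T$. This means that $f_S$ preserves
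$[0,a]$ for all $a\notin T$, that is, $f_S\in\E_T\subseteq\D$.

If $\D(f)=\O$, then (F4) gives $f\circ g\in G$. But $(f\circ g)^*=f$, because
$x<g(p(x))$.
\end{proof}

We want to impose the hypothesis of this lemma for all members of a dominating
family at once, while keeping the clone proper.

\begin{lem}\label{lem:thin}
For any growth functions $f_\alpha$, $\alpha<\dd$, there are growth functions
$g_\alpha$, $\alpha<\dd$, such that $X$ is not a finite union of sets each of
which is $(f_\alpha,g_\alpha)$-thin for some $\alpha$.
\end{lem}

\begin{proof}
We start with a claim: \emph{for every family $E$ of fewer than $\dd$ growth
functions there is a growth function $g$ such that, for each $e\in E$, the
interval $[x,e(x))$ lies within a single $g$-block for unboundedly many $x$.}

There are fewer than $\dd$ functions $x\mapsto\max(e^2(x),\beta)$ with $e\in E$
and $\beta<\kappa$. Choose a growth function $g$ which lies below none of them.
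Given $e\in E$ and $\delta<\kappa$, there is $x$ with
$g(x)>\max(e^2(x),g(\delta))$, and necessarily $x>\delta$. If $[x,e(x))$ does
not lie within one block, then some block has its least element $\gamma$ in
$(x,e(x))$. In this case
\[
e(\gamma)\leq e^2(x)<g(x)\leq g(\gamma),
\]
so $[\gamma,e(\gamma))$ lies within that block. The claim follows.

For a finite sequence $\sigma=(\alpha_1,\dots,\alpha_k)$, with repetitions
allowed, a \emph{$\sigma$-set} is a union $T_1\cup\dots\cup T_k$ in which each
$T_j$ is $(f_{\alpha_j},g_{\alpha_j})$-thin. We choose the $g_\alpha$
recursively. For each $\sigma$ whose entries have been treated, we also choose a
growth function $b_\sigma$ such that
\begin{equation}\label{eq:gap}
\text{no $\sigma$-set includes an interval of the form }[x,b_\sigma(x)).
\end{equation}
For the empty sequence take $x\mapsto x+1$.

At stage $\alpha$, put $e_\sigma:=\max(b_\sigma,f_\alpha^3)$ for every $\sigma$
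with entries below $\alpha$. Obtain $g_\alpha$ from the claim, applied to the
functions $e_\sigma^{2m+2}$ for all these $\sigma$ and all $m\geq1$. There are
at most $|\alpha|+\aleph_0<\dd$ of them.

Let $\tau$ consist, in any order, of such a $\sigma$ and $m$ copies of $\alpha$.
We must find $b_\tau$. Write $e:=e_\sigma$, and take any $x$ for which
$K:=[x,e^{2m+2}(x))$ lies within one $g_\alpha$-block. Consider the subintervals
\[
K_j:=[e^j(x),e^{j+1}(x)),\qquad 1\leq j\leq 2m+1 .
\]
An interval $[y,f_\alpha^3(y))\subseteq[y,e(y))$ meets none of the $K_j$ if
$y\notin K$, and at most two of them if $y\in K$. Since $K$ lies within one
block, an $(f_\alpha,g_\alpha)$-thin set meets at most two of the $K_j$. So any
$m$ such sets together miss some $K_j$, and by \eqref{eq:gap} no $\sigma$-set
includes this $K_j$. Hence no $\tau$-set includes $K$.

Such intervals $K$ begin arbitrarily high. We can thus choose a growth function
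$b_\tau$ for which every interval $[z,b_\tau(z))$ includes one of them. This
completes the recursion, and \eqref{eq:gap} implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Apply Lemma~\ref{lem:thin} to a dominating family $(f_\alpha)_{\alpha<\dd}$. Let
$J$ be the ideal generated by the $(f_\alpha,g_\alpha)$-thin sets for all
$\alpha<\dd$, so that $X\notin J$. The directed union
\[
\C:=\bigcup_{T\in J}\E_T
\]
is a clone. It is proper, because $x\mapsto x+1$ preserves no interval $[0,a]$.

Suppose that $\M\supseteq\C$ is precomplete. If $\M$ contained all the
$f_\alpha$, it would equal $\O$ by \eqref{eq:down}. So $f_\alpha\notin\M$ for
some $\alpha$. Then $\M(f_\alpha)=\O$, contradicting
Lemma~\ref{lem:nongenerator}.
\end{proof}

\begin{cor}
Assume GCH. The clone lattice on an infinite set is dually atomic iff the
cardinality of the set is singular.
\end{cor}

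\section{Base sets smaller than the continuum}\label{sec:MA}

Write $\cc$ for $2^{\aleph_0}$.

\begin{thm}\label{thm:MA}
Assume Martin's Axiom and $\kappa<\cc$. Then $\Cl(X)$ is not dually atomic.
\end{thm}

We may assume $\omega\subseteq X$. Give $X$ the discrete topology and each
$\O^{(n)}$ the topology of pointwise convergence; composition is then continuous.
Let $\Sigma$ be the compact space $(X\cup\{\infty\})^\omega$, where
$X\cup\{\infty\}$ is the one-point compactification of $X$. Given $f\in\O\uo$,
$p:X\to\omega$ and $g:\omega\to\omega$, define operations $q$ and $r_\sigma$,
$\sigma\in\Sigma$, by
\[
q(x,y):=\begin{cases}f(x),& y=g(p(x)),\\ x,&\text{otherwise,}\end{cases}
\qquad
r_\sigma(x,y):=\begin{cases}f(y),& y=\sigma(p(x)),\\ x,&\text{otherwise.}\end{cases}
\]
Put $F(f,p,g):=\{p\}\cup\{q\}\cup\{r_\sigma:\sigma\in\Sigma\}$. Since
$\sigma\mapsto r_\sigma$ is continuous, this is a union of three compact sets.

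\begin{lem}\label{lem:MAnongenerator}
If a clone $\D$ contains $F(f,p,g)$ and $\D(f)=\O$, then $f\in\D$.
\end{lem}

\begin{proof}
The set $G:=\{h\in\O\uo:h\circ p\in\D\}$ contains $\id$ and is closed under $\D$.
It is closed under $f$, since $f(h(p(x)))=r_{h\rest\omega}(x,h(p(x)))$. By (F4),
$G=\O\uo$. So $g\circ p\in\D$, and $f(x)=q(x,g(p(x)))$ shows that $f\in\D$.
\end{proof}

Let $\C_0$ be the clone generated by $s$, $\pi$ and the constant operations. It
has size $\kappa$, so we can fix a unary operation $t\notin\C_0$.

\begin{lem}\label{lem:generic}
Assume Martin's Axiom and $\kappa<\cc$. Let $\K$ be a collection of fewer than
$\cc$ compact sets, each contained in some $\O^{(n)}$. Suppose that the clone
$\C$ generated by $\bigcup\K$ contains $\C_0$ but not $t$. Then for every
$f\in\O\uo$ there are $p$ and $g$ with $t\notin\C(F(f,p,g))$.
\end{lem}

\begin{proof}
A \emph{scheme} is a term $\tau$ in one variable whose operation symbols are the
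members of $\K$ and three letters $p,q,r$. A \emph{choice} for $\tau$ assigns a
member of $K$ to each occurrence of a symbol $K\in\K$, and a member of $\Sigma$
to each occurrence of $r$. The choices form a compact space $\Omega$. Once $p$
and $g$ are given, each $a\in\Omega$ determines a unary operation $\tau_a$.
Every unary member of $\C(F(f,p,g))$ arises in this way from some scheme.

A \emph{condition} is a pair $(p_0,g_0)$ of finite partial functions from $X$ to
$\omega$ and from $\omega$ to $\omega$. Ordered by extension, the conditions
satisfy the countable chain condition. Fewer than $\cc$ dense sets ensure that
the generic functions $p,g$ are total, and there are fewer than $\cc$ schemes.
So it suffices to prove, for a fixed scheme $\tau$, that each condition
$(p_0,g_0)$ has an extension $(p_1,g_1)$ such that $\tau_a\neq t$ for all
$a\in\Omega$ and all total $p\supseteq p_1$, $g\supseteq g_1$.

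We may assume $\ran p_0\subseteq\dom g_0$. Pick $w\in\omega\setminus\dom g_0$,
and extend $p_0$ to $p':X\to\omega$ by the constant value $w$. Define
$r'_\sigma$ like $r_\sigma$, with $p'$ in place of $p$. Let $q'(x,y):=f(x)$ if
$x\in\dom p_0$ and $y=g_0(p_0(x))$, and $q'(x,y):=x$ otherwise. Each of $p'$,
$q'$, $r'_\sigma$ compares its arguments with finitely many constants and,
according to the outcome, returns a constant or an argument. So all of them
belong to $\C_0$.

Interpreting $\tau$ with these primed operations gives a continuous map
$a\mapsto\tau'_a$ from $\Omega$ into $\C\cap\O\uo$. Its image is compact and does
not contain $t$. Hence there is a finite $E\subseteq X$ such that no $\tau'_a$
agrees with $t$ on $E$. Let $Z$ be the set of all values taken on $E$ by subterms
of $\tau$ in the primed interpretations, as $a$ ranges over $\Omega$. By
compactness again, $Z$ is finite. Choose $v\in\omega\setminus Z$, and put
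\[
p_1:=p'\rest(Z\cup\dom p_0),\qquad g_1:=g_0\cup\{(w,v)\}.
\]
If $p\supseteq p_1$ and $g\supseteq g_1$, then $p,q,r_\sigma$ agree with
$p',q',r'_\sigma$ on arguments from $Z$. For $q$, this holds because
$g(p(x))=v\notin Z$ whenever $x\in Z\setminus\dom p_0$. By induction on subterms,
$\tau_a$ agrees with $\tau'_a$ on $E$. Thus $\tau_a\neq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MA}]
Martin's Axiom gives $2^\kappa=\cc$, so we can list $\O\uo$ as
$(f_\alpha)_{\alpha<\cc}$. Start with the singletons of the members of $\C_0$.
At stage $\alpha$ we have at most $\kappa+|\alpha|<\cc$ compact sets, and they do
not generate $t$. Add the three compact sets making up
$F(f_\alpha,p_\alpha,g_\alpha)$, with $p_\alpha,g_\alpha$ supplied by
Lemma~\ref{lem:generic}. At limit stages take unions. The clone $\C$ generated
in the end does not contain $t$.

A precomplete $\M\supseteq\C$ would contain $\pi$, and hence omit some
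$f_\alpha$ by (F2). Then $\M(f_\alpha)=\O$, contradicting
Lemma~\ref{lem:MAnongenerator}.
\end{proof}

Both GCH and Martin's Axiom with $\cc>\aleph_\omega$ are consistent relative to
ZFC. Theorems~\ref{thm:singular} and~\ref{thm:MA} therefore give

\begin{cor}
If ZFC is consistent, it does not decide whether the clone lattice on a set of
size $\aleph_\omega$ is dually atomic.
\end{cor}

\section{Ideal clones on uncountable base sets}\label{sec:uncountable}

\begin{thm}\label{thm:uncountable}
On every uncountable set $X$ there is an ideal $I$, containing all finite sets,
such that $\C_I$ is contained in a precomplete clone but not in any precomplete
ideal clone.
\end{thm}

We use ladders on $\omega_1$ to tell stationary sets from nonstationary ones, an
idea which goes back to {\sc Stone} \cite{Sto63}. Assume $\omega_1\subseteq X$,
and let $\Lambda$ be the set of nonzero countable limit ordinals. For
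$\delta\in\Lambda$ choose an increasing sequence $(e_n(\delta))_{n<\omega}$ of
smaller ordinals with supremum $\delta$. For $x\in X\setminus\Lambda$ put
$e_n(x):=x$. Define
\[
I:=\{A\subseteq X: e_n[A]\text{ is finite for every }n<\omega\}.
\]
Call $Y\subseteq X$ \emph{free} iff some $e_n$ is injective on $Y$. A free set
$Y$ has finite intersection with every member of $I$. Hence $\C_I$ contains each
$k$-ary operation which is constant outside $Y^k$. Below, ``stationary'' means
stationary in $\omega_1$.

\begin{lem}\label{lem:ladders}\leavevmode
\begin{enumerate}
\item Every stationary set includes an infinite member of $I$.
\item Every uncountable $A\subseteq X$ has a free subset of size $|A|$. In
particular, all members of $I$ are countable.
\item Let $S$ be stationary, and let $g:S\to X$ be neither constant nor the
identity on any stationary set. Then $g$ maps some stationary $S'\subseteq S$
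injectively onto a free set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a stationary $S$, {\sc Fodor}'s Lemma yields stationary sets
$S\cap\Lambda\supseteq S_0\supseteq S_1\supseteq\cdots$ with $e_n$ constant on
$S_n$. If the points $\delta_n\in S_n$ are distinct, then
$\{\delta_n:n<\omega\}$ is as required.

(2) The set $A\setminus\Lambda$ is free. If it is smaller than $A$, then
$|A|=|A\cap\Lambda|=\aleph_1$. In that case $\bigcup_n e_n[A\cap\Lambda]$ is
unbounded in $\omega_1$, so some $e_n$ takes $\aleph_1$ values on $A$.

(3) The map $\delta\mapsto\min g^{-1}[\{g(\delta)\}]$ is not regressive on any
stationary set, by {\sc Fodor}'s Lemma and the hypothesis. After removing a
nonstationary set, we may thus assume that $g$ is injective and has no fixed
points. If $g(\delta)\notin\Lambda$ for stationarily many $\delta$, we are done.
Otherwise, by {\sc Fodor}'s Lemma again, we may assume
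$\delta<g(\delta)\in\Lambda$ for all $\delta\in S$. Choose $n$ and a stationary
$S'\subseteq S$ such that $e_n(g(\delta))>\delta$ on $S'$. Intersecting with a
club, we can arrange that $g(\delta)<\delta'$ whenever $\delta<\delta'$ are in
$S'$. Then $e_n(g(\delta))<\delta'<e_n(g(\delta'))$, so $g[S']$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncountable}]
By Lemma~\ref{lem:ladders}(1), there is a unary operation $h$ with countable
range which maps a member of $I$ onto an infinite free set. So $\C_I$ is proper.
Let $j$ be an injection of $X$ into the free set $Y:=X\setminus\Lambda$. Every
$k$-ary operation has the form $f(j(x_1),\dots,j(x_k))$ with $f$ constant outside
$Y^k$. Hence $\C_I(j)=\O$, and $\C_I$ has a precomplete extension by (F1).

Call $g:\omega_1\to X$ \emph{tame} iff every stationary set has a stationary
subset on which $g$ is constant or the identity. Let $\A$ be the clone of all
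$f\in\O$ such that $f(g_1,\dots,g_k)$ is tame whenever $g_1,\dots,g_k$ are. It is
proper, since $\delta\mapsto\delta$ is tame and $\delta\mapsto\delta+1$ is not.
All functions with countable range are tame, so $h\in\A$. Let $J$ be any ideal
with $\C_I\subseteq\C_J\neq\O$. We finish the proof by showing
$\C_J\subsetneq\A$.

As $\C_J$ is proper and contains the constant operations, $J$ contains all finite
sets and some infinite set $B$. Each nonempty $A\in I$ is countable, so it is the
image of $B$ under an operation with range $A$. This operation lies in $\C_I$.
Therefore $I\subseteq J$.

If $J$ contains a free set of infinite size $\nu$, then applying operations
which are constant outside this set shows that $J$ contains all sets of size at
most $\nu$. By Lemma~\ref{lem:ladders}(2), with any uncountable set $A$ the ideal
$J$ thus contains all sets of size at most $|A|$. If $J$ also contained all
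countable sets, we would get $\C_J=\O$. So \emph{$J$ contains no infinite free
set}. In particular $h\notin\C_J$.

Finally, suppose that $f\in\C_J$ and $g_1,\dots,g_k$ are tame, but
$g:=f(g_1,\dots,g_k)$ is not, as witnessed by a stationary set $S$. Shrinking
$S$, we may assume that each $g_i$ is constant or the identity on $S$. Let $C$ be
the finite set of constant values occurring here. By
Lemma~\ref{lem:ladders}(3) and~(1), there is $A\subseteq S$ in $I$ such that
$g[A]$ is infinite and free. But $g[A]\subseteq f[(A\cup C)^k]\in J$, a
contradiction. Hence $\C_J\subseteq\A$, and $h$ shows that the inclusion is
strict.
\end{proof}

\section{Upper covers}\label{sec:covers}

\begin{thm}\label{thm:cover}
On a countably infinite set there is an ideal clone which has no upper cover in
the clone lattice. In particular, it is not precomplete.
\end{thm}

Let $\N:=\{1,2,\dots\}$. Partition $X$ into finite sets $X_n$, $n\in\N$, whose
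sizes are defined recursively by
\[
|X_n|=N_n^{\,n},\qquad\text{where } N_n:=2+|X_{<n}|
\text{ and } X_{<n}:=\bigcup_{m<n}X_m .
\]
For $S\subseteq\N$ consider the ideal
\[
I_S:=\{A\subseteq X:\exists c\in\N\ \forall n\in S\ \ |A\cap X_n|\leq N_n^{\,c}\},
\]
and put $I:=I_\N$. Then $I\subseteq I_S$ and $X\notin I$. The ideal $I$ contains
all finite sets, and every infinite set includes an infinite member of $I$. So
$\C_I$ is proper.

\begin{lem}\label{lem:invariant}
$\C_I\subseteq\C_{I_S}$ for every $S\subseteq\N$.
\end{lem}

\begin{proof}
Suppose that $f\in\C_I$ is $k$-ary, $A\in I_S$, and $B:=f[A^k]\notin I_S$. Choose
an infinite $M\subseteq S$ and numbers $c_n$, tending to infinity along $M$, such
that $|B\cap X_n|\geq N_n^{c_n}$ for $n\in M$.

For $n\in M$, choose one preimage in $A^k$ for each element of $B\cap X_n$.
Classify these tuples according to the positions and values of their entries in
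$X_{<n}$. There are at most $N_n^k$ classes, so some class $D_n$ satisfies
\[
N_n^{c_n-k}\leq|f[D_n]|=|D_n|\leq|X_n|.
\]
Let $L_n$ be the set of entries of tuples in $D_n$ which lie in $X_{<n}$, and let
$U_n$ be the set of the remaining entries. Then $|L_n|\leq k$ and
$|U_n|\leq k|X_n|$.

Every sequence in $X$ has a subsequence whose range lies in $I$. Thinning out $M$
at most $k$ times, we may thus assume $L:=\bigcup_{n\in M}L_n\in I$. The set
$U:=\bigcup_{n\in M}U_n$ belongs to $I$ as well. Indeed, $U_n$ misses $X_m$ for
$n>m$; the $U_n$ with $n<m$ have at most $kN_m$ elements altogether; and if
$m\in M\subseteq S$, then $U_m\cap X_m\subseteq A\cap X_m$ is subject to the
bound given by $A\in I_S$.

Now $f[(L\cup U)^k]\supseteq\bigcup_{n\in M}f[D_n]\notin I$, contradicting
$f\in\C_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\D\supsetneq\C_I$ be a clone. Choose $f\in\D$ and $A\in I$ with
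$B:=f[A^k]\notin I$. There is an infinite set of indices $n$ along which
$\log_{N_n}|B\cap X_n|$ tends to infinity. Splitting it into two infinite parts,
we find $S\subseteq\N$ with $B\notin I_S$ and $B\notin I_{\N\setminus S}$. In
particular $f\notin\C_{I_S}$.

Let $r$ be the identity on $\bigcup_{n\notin S}X_n$ and constant elsewhere. Then
$r\in\C_I$ and $\ran r\in I_S$, so $r\circ f\in\D\cap\C_{I_S}$. On the other hand
$r[B]\notin I$, so $r\circ f\notin\C_I$. Together with Lemma~\ref{lem:invariant},
this gives
\[
\C_I\subsetneq\D\cap\C_{I_S}\subsetneq\D .
\]
Thus $\D$ does not cover $\C_I$.
\end{proof}

\section{Open problems}\label{sec:problems}

Theorems~\ref{thm:singular} and~\ref{thm:regular} decide dual atomicity at all
infinite cardinals except the singular ones which are not strong limits. For
those we have only the consistency result of Theorem~\ref{thm:MA}.

\begin{prob}
Does ZFC prove that if $X$ is infinite and $\Cl(X)$ is dually atomic, then $|X|$
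is a strong limit cardinal?
\end{prob}

Theorem~\ref{thm:uncountable} refutes (II) on uncountable sets, but it does not
refute (I). By Proposition~\ref{prop:large} and Theorem~\ref{thm:singular}, a
counterexample to (I) would need an ideal without members of size $|X|$, on an
uncountable set whose size is not a singular strong limit.

\begin{prob}
Does every ideal clone, on every infinite set, have a precomplete extension? In
particular, is this true on $\omega_1$?
\end{prob}

\end{document}
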